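\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of Minnaert resonance hybridization\\ for a bubble dimer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The purpose of this paper is to give a short proof of the theorem of Ammari,
Fitzpatrick, Lee, Yu and Zhang on the two hybridized Minnaert resonances of a pair of
identical spherical bubbles, on which their theory of double-negative acoustic media
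rests. When the exterior field is continued into the bubbles, the transmission
condition becomes diagonal in spherical harmonics. A Neumann series then gives an exact
scalar equation for each resonance, and first-order perturbation of the single layer
potential gives all the terms in the theorem. Neither Gohberg--Sigal theory nor an
auxiliary variational problem is needed, and no correction to the resonant modes is
computed. The two higher-order coefficients of the anti-resonance are obtained in closed
form. The monopole and dipole approximation of the scattered field follows from the same
computation.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC2000).} 35J05, 35C20, 35B34.

\smallskip
\noindent\textbf{Keywords.} bubble dimer, Minnaert resonance, hybridization,
capacitance, point scatterer.

\section{Introduction}

An air bubble in water resonates at a wavelength far greater than its diameter. This
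effect was explained by Minnaert \cite{Minnaert}, related to electrostatic capacitance by
Strasberg \cite{Strasberg}, and established rigorously for bubbles of general shape in
\cite{AFGLZ}. It makes bubbles natural components of acoustic metamaterials. In
particular, a dilute cloud of bubbles driven slightly above resonance has a negative
effective bulk modulus \cite{AZ}.

To make the effective density negative as well, Ammari, Fitzpatrick, Lee, Yu and Zhang
\cite{AFLYZ} proposed to group the bubbles in pairs. Their main theorem
\cite[Theorem 3.1]{AFLYZ} states that, when the density contrast $\delta$ is small, two
identical spherical bubbles have two quasi-static resonances with positive real part. It
expands the first up to an error $O(\delta^{3/2})$ and the second, called the
anti-resonance, up to an error $O(\delta^{5/2})$. This accuracy is needed because the
damping of the anti-resonance appears only at order $\delta^2$, and because the
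double-negative regime is found within a distance of order $\delta^{3/2}$ from it. The
proof obtains existence from Gohberg--Sigal theory, expands the Neumann--Poincar\'e
operator to fifth order in the frequency, and matches four successive corrections to the
resonant density.

The subject has since been developed for any number of resonators of general shape. The
Gohberg--Sigal approach is surveyed in \cite{ADH}. Feppon and Ammari \cite{FA22} reduced
the problem exactly to a finite-dimensional nonlinear eigenvalue problem. Assuming
simplicity of the eigenvalues of the capacitance matrix, they proved that the resonances
are analytic in $\sqrt\delta$ and gave an algorithm for the Taylor coefficients; they
also derived point scatterer approximations. Theirs is the closest earlier work, and we
owe to it the idea of an exact reduction and the analyticity in $\sqrt\delta$. Another
method, due to the same authors \cite{FA24} and extended to several resonators by Ammari
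and Kosche \cite{AK}, removes the exterior domain by a Dirichlet-to-Neumann map, solves an
auxiliary coercive problem in the bubbles, and expands its solution in the frequency and
the contrast. Recent work in this direction includes the convergent cascade of \cite{AT}
and the scalar reduction of \cite{DLS} for a bubble near an interface. Damping of order
$\delta^2$ for weakly radiating modes of elastic clusters is studied in \cite{Gao}.

In this paper, we prove the theorem of \cite{AFLYZ} by a more direct argument. The single
layer potential that represents the exterior field is also defined inside the bubbles.
We thus have two solutions of Helmholtz equations in the same balls, with the same
boundary values, and the transmission condition compares their normal derivatives. By
separation of variables, a classical tool for scattering by spheres \cite{Martin}, this
condition is diagonal. The spherical harmonics of positive degree amount to a correction
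of size $O(\delta)$ to the single layer potential, and those of degree zero give one
scalar equation for each parity.

The gain is twofold. First, the reduction requires only the inversion of small
perturbations of the static single layer potential. It uses no operator Rouch\'e theorem,
no analysis of the Neumann--Poincar\'e operator or of the exterior Dirichlet-to-Neumann
map, and no auxiliary boundary value problem. Second, the first-order term of the Neumann
series already contains every coefficient in the theorem, so there is no hierarchy of
correctors to solve. The coefficients of the anti-resonance, which \cite{AFLYZ}
determines through such correctors, come out in closed form. In return, we use the
hypothesis of the theorem that the bubbles are balls, which the general theories above do
not need. The passage from one dimer to an effective medium is formal in \cite{AFLYZ}, as
its authors point out, and we do not justify it here.

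The rest of the paper has three sections. Section~\ref{sec:prelim} fixes notation and
proves two elementary lemmas. Section~\ref{sec:res} contains the main theorem and its
proof. Section~\ref{sec:point} deduces the point scatterer approximation.

\section{Preliminaries}\label{sec:prelim}

Let $D=D_1\cup D_2$, where $D_1$ and $D_2$ are the balls of unit volume centered at
$(\ell,0,0)$ and $(-\ell,0,0)$. Their radius $r$ satisfies $4\pi r^3=3$, so that
$|\p D|=6/r$, and we assume $\ell>r$. The spaces $L^2$ and $H^1$ are taken over $\p D$
unless otherwise indicated, and
\[
\la f,g\ra:=\int_{\p D}fg\,d\sigma
\]
is the \emph{bilinear} pairing. The words even and odd refer to the map $x\mapsto -x$.
Even functions pair to zero with odd ones.

\subsection{Layer potentials}

For $k\in\mathbb{C}$ and $\psi\in L^2$, set
\[
G(x,k):=-\frac{e^{ik|x|}}{4\pi|x|},\qquad
\Scal^k[\psi](x):=\int_{\p D}G(x-y,k)\psi(y)\,d\sigma(y).
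\]
We take two standard facts from potential theory; see \cite{AKbook} and
\cite[Section 2.1]{ADH}. First, $\Scal^k[\psi]$ belongs to $H^1_{\rm loc}(\R^3)$, is
annihilated by $\Delta+k^2$ away from $\p D$, and has one-sided normal derivatives in
$L^2$ that satisfy
\begin{equation}\label{jump}
\p_\nu\Scal^k[\psi]\big|_+-\p_\nu\Scal^k[\psi]\big|_-=\psi .
\end{equation}
Here $\nu$ is the outward normal, and $+$ and $-$ denote the exterior and interior sides.
Second, $\Scal^0:L^2\to H^1$ is an isomorphism.

Expanding the exponential gives
\begin{equation}\label{Sseries}
\Scal^k=\Scal^0+\sum_{n\ge1}k^n\Scal_n,\qquad
\Scal_n[\psi](x):=-\frac{i^n}{4\pi\,n!}\int_{\p D}|x-y|^{n-1}\psi(y)\,d\sigma(y).
\end{equation}
The kernel of $\Scal_n$ has Lipschitz norm at most $C^n/n!$, so the series converges for
every $k$ in the norm of operators from $L^2$ to $H^1$. All these operators preserve
parity and are symmetric for $\la\cdot,\cdot\ra$. Note that $\Scal_1$ vanishes on odd
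densities.

\subsection{Capacitance coefficients}

Let $\psi_i:=(\Scal^0)^{-1}[\chi_{\p D_i}]$ and $C_{ij}:=-\int_{\p D_j}\psi_i\,d\sigma$.
By symmetry, $C_{11}=C_{22}$ and $C_{12}=C_{21}$. We work with the even and odd
combinations
\[
e_1:=\chi_{\p D_1}+\chi_{\p D_2},\qquad e_2:=\chi_{\p D_1}-\chi_{\p D_2},\qquad
\varphi_j:=(\Scal^0)^{-1}[e_j],\qquad c_j:=-\tfrac12\la\varphi_j,e_j\ra .
\]
The densities $\varphi_j$ are real, and
\[
c_1=C_{11}+C_{12},\qquad c_2=C_{11}-C_{12}.
\]

\begin{lemma}\label{lem:cap}
We have $c_1,c_2>0$, and $\int_{\p D}y\,\varphi_2(y)\,d\sigma(y)=(P,0,0)$ with $P<0$.
\end{lemma}

\begin{proof}
The potential $W=\Scal^0[\varphi_j]$ equals $\pm1$ in each ball, so
$\varphi_j=\p_\nu W|_+$ by \eqref{jump}. The maximum principle gives $|W|\le1$ outside
$D$. Hence $e_j\varphi_j\le0$, and this function is not identically zero. Integrating it
gives $c_j>0$. Integrating it, for $j=2$, against the positive function $y_1e_2$ gives
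$P<0$. The other two moments vanish by invariance under rotations about the $x_1$-axis.
\end{proof}

\subsection{The Helmholtz equation in a ball}

Let $\Pi_n$ be the orthogonal projection of $L^2$ onto the functions that are spherical
harmonics of degree $n$ on each of the two spheres. It preserves parity and is symmetric
for $\la\cdot,\cdot\ra$. The range of $\Pi_0$ is spanned by $e_1$ and $e_2$, and
$\|f\|_{H^1}^2$ is comparable to $\sum_n(1+n)^2\|\Pi_nf\|_{L^2}^2$.

\begin{lemma}\label{lem:ball}
There are functions $\lambda_n(k)$, $n\geq 0$, analytic in $k^2$ for $|kr|<1$, such that
\begin{equation}\label{dtn}
\Pi_n\big[\p_\nu w|_-\big]=\lambda_n(k)\,\Pi_n[w]
\end{equation}
whenever $w\in H^1(D)$ satisfies $(\Delta+k^2)w=0$ in $D$ and $\p_\nu w|_-\in L^2$.
Moreover,
\begin{equation}\label{lambda}
|r\lambda_n(k)-n|\le\frac{|kr|^2}{2},\qquad
\lambda_0(k)=-\frac{rk^2}{3}\Big(1+\frac{r^2k^2}{15}+O(k^4)\Big).
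\end{equation}
\end{lemma}

\begin{proof}
Take the origin at the center of one ball, and consider the normalized Bessel series
\[
F_n(z):=1+\sum_{s\ge1}\frac{(-z/2)^s}{s!\,(2n+3)(2n+5)\cdots(2n+2s+1)} .
\]
The coefficient of $z^s$ has modulus at most $6^{-s}/s!$. Thus $|F_n-1|<1/5$ and
$|F_n'|<1/5$ on the unit disc, for all $n$. If $H$ is a homogeneous harmonic polynomial
of degree $n$, then $\Delta(|x|^{2s}H)=2s(2n+2s+1)|x|^{2s-2}H$, so $F_n(k^2|x|^2)H(x)$ is
annihilated by $\Delta+k^2$. Green's identity for this function and $w$ gives \eqref{dtn}
with
\[
r\lambda_n(k)=n+\frac{2zF_n'(z)}{F_n(z)},\qquad z=k^2r^2 .
\]
The bound in \eqref{lambda} follows. Finally, $F_0(t^2)=(\sin t)/t$, so
$r\lambda_0(k)=kr\cot(kr)-1$.
\end{proof}

\section{Resonances of two identical spherical bubbles}\label{sec:res}

Let $v_b>0$ and $v>0$ be the sound speeds inside and outside $D$, which we keep fixed,
and let $\delta>0$ be the ratio of the interior density to the exterior one. Put
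$k_b=\omega/v_b$ and $k=\omega/v$. Given an incident wave with $(\Delta+k^2)u^{in}=0$ in
$\R^3$, the total field solves
\begin{equation}\label{scat}
\begin{cases}
(\Delta+k_b^2)u=0\ \text{ in }D,\qquad (\Delta+k^2)u=0\ \text{ in }\R^3\setminus\overline D,\\
u|_-=u|_+,\qquad \p_\nu u|_-=\delta\,\p_\nu u|_+\ \text{ on }\p D,\\
u-u^{in}\ \text{is outgoing}.
\end{cases}
\end{equation}
Writing $u=\Scal^{k_b}[\phi]$ in $D$ and $u=u^{in}+\Scal^k[\psi]$ outside leads to the
following system for $(\phi,\psi)\in L^2\times L^2$:
\begin{equation}\label{system}
\Scal^{k_b}[\phi]=u^{in}+\Scal^k[\psi],\qquad
\p_\nu\Scal^{k_b}[\phi]\big|_-=\delta\,\p_\nu\big(u^{in}+\Scal^k[\psi]\big)\big|_+
\qquad\text{on }\p D .
\end{equation}
This is the system whose operator is denoted by $\mathcal A^\omega_\delta$ in
\cite{AFLYZ}. As in that paper, $\omega\in\mathbb C$ is a \emph{characteristic value} if
\eqref{system} with $u^{in}=0$ has a nonzero solution. A \emph{resonance} is a
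characteristic value with negative imaginary part, and it is \emph{quasi-static} if it
tends to zero with $\delta$.

Besides $c_1$, $c_2$ and $P$, the statement involves two real numbers that depend only
on $D$:
\[
Q:=\frac1{8\pi}\iint_{\p D\times\p D}|x-y|\,\varphi_2(x)\varphi_2(y)\,d\sigma(x)d\sigma(y),
\qquad R:=r\sum_{n\ge1}\frac{\|\Pi_n\varphi_2\|_{L^2}^2}{n}.
\]

\begin{theorem}\label{thm:main}
There is $\omega_*>0$ such that, for all sufficiently small $\delta>0$, exactly two
characteristic values in the disc $|\omega|<\omega_*$ have positive real part. Both are
quasi-static resonances, and both are sums of convergent power series in $\delta^{1/2}$.
As $\delta\to0$,
\begin{align}
\omega_1&=\sqrt{\delta v_b^2(C_{11}+C_{12})}-i\tau_1\delta+O(\delta^{3/2}),\label{om1}\\
\omega_2&=\sqrt{\delta v_b^2(C_{11}-C_{12})}+\delta^{3/2}\hat\eta_1+i\delta^2\hat\eta_2
+O(\delta^{5/2}),\label{om2}
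\end{align}
where the coefficients are the real numbers
\[
\tau_1=\frac{v_b^2c_1^2}{4\pi v},\qquad
\hat\eta_1=v_b\sqrt{c_2}\,\Big(\frac{v_b^2(Q+2)}{4v^2}-\frac{R}{4c_2}-\frac{r^2c_2}{30}\Big),
\qquad
\hat\eta_2=-\frac{v_b^4c_2P^2}{48\pi v^3}.
\]
\end{theorem}

\begin{proof}
Step 1. We diagonalize the transmission condition. We keep $u^{in}$ in the equations for
use in Section~\ref{sec:point}. For small $\omega$ the operator $\Scal^{k_b}$ is
invertible by \eqref{Sseries}, so the first equation of \eqref{system} merely determines
$\phi$ from $\psi$. The functions $\Scal^{k_b}[\phi]$ and $u^{in}+\Scal^k[\psi]$ then have
a common trace $f$ on $\p D$, and they solve Helmholtz equations \emph{in $D$} with
wavenumbers $k_b$ and $k$. By \eqref{jump}, the second equation reads
\[
\p_\nu\Scal^{k_b}[\phi]\big|_- -\delta\,\p_\nu\big(u^{in}+\Scal^k[\psi]\big)\big|_-=\delta\psi .
\]
By Lemma~\ref{lem:ball}, this is equivalent to
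\begin{equation}\label{diag}
\mu_n\Pi_nf=\delta\,\Pi_n\psi\quad\text{for all }n\ge0,\qquad\text{where}\quad
\mu_n:=\lambda_n(k_b)-\delta\lambda_n(k).
\end{equation}
For $(\omega,\delta)$ in a fixed neighborhood of $0\in\mathbb C^2$, \eqref{lambda} gives
$|r\mu_n|\ge n/4$ for all $n\ge1$, and
\begin{equation}\label{m}
\mu_0=-\frac{rk_b^2}{3}\,m,\qquad
m=1+\frac{r^2k_b^2}{15}-\frac{\delta v_b^2}{v^2}+O(|\omega|^4+|\delta||\omega|^2),
\end{equation}
with $m$ analytic in $(\omega,\delta)$.

\medskip
Step 2. We reduce \eqref{diag} to two scalar equations. Define operators from $L^2$ to
$H^1$ by
\[
\Bcal:=\sum_{n\ge1}\mu_n^{-1}\Pi_n,\qquad \Lcal:=\Scal^k-\delta\Bcal .
\]
The partial sums of $\Bcal$ are analytic in $(\omega^2,\delta)$, uniformly bounded and
strongly convergent. Hence $\Bcal$ is analytic in $(\omega^2,\delta)$, with value
$\Bcal_0=r\sum_{n\ge1}n^{-1}\Pi_n$ at the origin. Since $\Lcal=\Scal^0$ at the origin, the
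Neumann series shows that $\Lcal^{-1}$ exists and is analytic in $(\omega,\delta)$ nearby.
Like $\Lcal$, it is symmetric and preserves parity. Set
\[
\gamma_j(\omega,\delta):=-\tfrac12\la\Lcal^{-1}e_j,e_j\ra,\qquad\text{so that}\quad
\gamma_j(0,0)=c_j .
\]
The equations \eqref{diag} with $n\ge1$ say that $f-\delta\Bcal\psi=u^{in}+\Lcal\psi$ lies
in the range of $\Pi_0$, in which case it equals $\Pi_0f$. In other words,
\begin{equation}\label{psi}
\psi=\Lcal^{-1}\big[a_1e_1+a_2e_2-u^{in}\big]
\end{equation}
for some constants $a_1,a_2$, and then $\Pi_0f=a_1e_1+a_2e_2$. Pairing with $e_j$, we see
that the equation with $n=0$ is equivalent to $(6/r)\mu_0a_j=\delta\la\psi,e_j\ra$ for
$j=1,2$. By \eqref{m}, \eqref{psi} and parity, this is
\begin{equation}\label{scalar}
\big(k_b^2\,m-\delta\gamma_j\big)\,a_j=\frac\delta2\,\la\Lcal^{-1}e_j,u^{in}\ra,\qquad j=1,2 .
\end{equation}
Thus \eqref{psi} is a bijection between the solutions of \eqref{scalar} and those of
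\eqref{system}. In particular, for $(\omega,\delta)$ near the origin, $\omega$ is a
characteristic value if and only if $k_b^2m=\delta\gamma_j$ for $j=1$ or $j=2$.

\medskip
Step 3. We count the roots. Put $\delta=\eps^2$. Since $c_j>0$, the quotient $\gamma_j/m$
has an analytic square root $h_j$ near the origin with $h_j(0,0)=\sqrt{c_j}$. The equation
$k_b^2m=\delta\gamma_j$ becomes
\begin{equation}\label{fixed}
\omega=\pm\,\eps\,v_b\,h_j(\omega,\eps^2).
\end{equation}
By the analytic implicit function theorem, for small $\eps$ the equation with the plus
sign has exactly one root $w_j(\eps)$ in a fixed disc $|\omega|<\omega_*$. This root is
analytic in $\eps$, and $w_j(\eps)=\eps v_b\sqrt{c_j}+O(\eps^2)$. The equation with the
minus sign therefore has only the root $w_j(-\eps)$, whose real part is negative when
$\eps>0$ is small. So the characteristic values in the disc with positive real part are
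precisely $\omega_j:=w_j(\sqrt\delta)$, $j=1,2$.

\medskip
Step 4. We compute the coefficients. Let $\omega=O(\eps)$ be complex, and put
$\Ecal:=\Lcal-\Scal^0$. The first-order term of the Neumann series gives
\[
\gamma_j=c_j+\tfrac12\la\Ecal\varphi_j,\varphi_j\ra+O\big(\|\Ecal\varphi_j\|_{H^1}^2\big),
\]
because $\la\Lcal^{-1}e_j,e_j\ra=\la\varphi_j,e_j\ra-\la\Ecal\varphi_j,\varphi_j\ra
+\la\Lcal^{-1}\Ecal\varphi_j,\Ecal\varphi_j\ra$.

For $j=1$ we have $\Ecal\varphi_1=k\Scal_1\varphi_1+O(\eps^2)$ and
$\la\Scal_1\varphi_1,\varphi_1\ra=-\frac{i}{4\pi}(2c_1)^2$. Since $m=1+O(\eps^2)$, it
follows that
\begin{equation}\label{h1}
h_1=\sqrt{c_1}\,\Big(1-\frac{ikc_1}{4\pi}+O(\eps^2)\Big).
\end{equation}
Substituting $k=\eps v_b\sqrt{c_1}/v+O(\eps^2)$ and using $\omega_1=\eps v_bh_1$ gives
\eqref{om1}.

For $j=2$ we have $\int_{\p D}\varphi_2=0$. Hence $\Scal_1\varphi_2=0$, and
\[
\Ecal\varphi_2=\big(k^2\Scal_2-\delta\Bcal_0+k^3\Scal_3\big)\varphi_2+O(\eps^4)=O(\eps^2).
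\]
By definition, $\la\Scal_2\varphi_2,\varphi_2\ra=Q$ and
$\la\Bcal_0\varphi_2,\varphi_2\ra=R$. The kernel of $\Scal_3$ is
$\frac{i}{24\pi}(|x|^2-2x\cdot y+|y|^2)$, and only its middle term contributes to
$\la\Scal_3\varphi_2,\varphi_2\ra$, which therefore equals $-iP^2/(12\pi)$. Together with
\eqref{m}, this gives
\begin{equation}\label{h2}
h_2=\sqrt{c_2}\,\Big(1+\frac{k^2Q-\delta R}{4c_2}-\frac{r^2k_b^2}{30}
+\frac{\delta v_b^2}{2v^2}-\frac{ik^3P^2}{48\pi c_2}+O(\eps^4)\Big).
\end{equation}
In particular, $\omega_2=\eps v_bh_2=\eps v_b\sqrt{c_2}\,(1+O(\eps^2))$. We may thus
replace $k_b$ by $\eps\sqrt{c_2}$ and $k$ by $\eps v_b\sqrt{c_2}/v$ in \eqref{h2}, at the
cost of an error $O(\eps^4)$. This gives \eqref{om2}.

Finally, $\tau_1>0$ and $\hat\eta_2<0$ by Lemma~\ref{lem:cap}. The imaginary parts of
$\omega_1$ and $\omega_2$ are therefore negative, of exact orders $\delta$ and $\delta^2$.
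So $\omega_1$ and $\omega_2$ are resonances, and they are distinct.
\end{proof}

\begin{remark}
No step requires the bubbles to be far apart: any $\ell>r$ is allowed. The estimates are
also uniform when $v$ and $v_b$ range over a compact subset of $(0,\infty)$.
\end{remark}

\section{The point scatterer approximation}\label{sec:point}

Formulas \eqref{psi} and \eqref{scalar} solve the scattering problem exactly, so the
monopole and dipole approximation of \cite[Theorem 4.2]{AFLYZ} can be read off from them.
We state it with a remainder that records the distance from $\omega$ to the resonances.

\begin{theorem}\label{thm:point}
Fix $K>0$, and let $u^{in}(x)=e^{ik\theta\cdot x}$ with $|\theta|=1$. As $\delta\to0$,
uniformly for $0<\omega\le K\delta^{1/2}$ and $|x|\ge\delta^{-1/2}$, the solution of
\eqref{scat} satisfies
\begin{multline*}
u(x)-u^{in}(x)=g^0u^{in}(0)\,G(x,k)+\nabla u^{in}(0)\cdot g^1\nabla G(x,k)\\
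+O\bigg(\frac{\delta}{|x|}\Big(1+\frac{\delta}{|\omega^2-\omega_1^2|}
+\frac{\delta^2}{|\omega^2-\omega_2^2|}\Big)\bigg),
\end{multline*}
where
\[
g^0=\frac{2(C_{11}+C_{12})}{1-\omega_1^2/\omega^2}\big(1+O(\delta^{1/2})\big),\qquad
g^1_{il}=\la(\Scal^0)^{-1}[y_i],y_l\ra
+\frac{\delta v_b^2P^2}{2(\omega_2^2-\omega^2)}\,\delta_{i,1}\delta_{l,1}.
\]
\end{theorem}

\begin{proof}
Step 1. Let $\eps=\sqrt\delta$ and $E_j:=k_b^2m-\delta\gamma_j$. By \eqref{fixed},
\[
v_b^2E_j/m=\omega^2-\omega_j^2
-\delta v_b^2\big(h_j(\omega,\delta)^2-h_j(\omega_j,\delta)^2\big).
\]
On complex discs $|\omega|=O(\eps)$ we have $h_j^2=c_j+O(\eps^j)$ by \eqref{h1} and
\eqref{h2}, so $\p_\omega h_j^2=O(\eps^{j-1})$ by Cauchy's estimate. For $\omega>0$ we also
have $|\omega+\omega_j|\ge\operatorname{Re}\omega_j\ge\eps v_b\sqrt{c_j}/2$. Hence
\begin{equation}\label{Ej}
E_j=v_b^{-2}(\omega^2-\omega_j^2)\big(1+O(\eps^j)\big)\neq0 .
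\end{equation}

Step 2. Let $p_1,p_2$ be the even and odd parts of $u^{in}$, and let $q_1,q_2$ be those of
$y\mapsto G(x-y,k)$. By \eqref{psi} and \eqref{scalar},
\[
u(x)-u^{in}(x)=\la\psi,q_1+q_2\ra=T_1(p_1,q_1)+T_2(p_2,q_2),
\]
where
\[
T_j(p,q):=-\la\Lcal^{-1}p,q\ra+\frac{\delta}{2E_j}\la\Lcal^{-1}e_j,p\ra\la\Lcal^{-1}e_j,q\ra .
\]
By \eqref{Ej}, the form $T_j$ has norm $O(N_j)$ on $H^1\times H^1$, with
$N_j:=1+\delta/|\omega^2-\omega_j^2|$. On the convex hull of $D$, the derivatives of order
$n$ of $u^{in}$ and of $G(x-\cdot,k)$ are $O(\eps^n)$ and $O(\eps^n/|x|)$, respectively.
Thus, in $H^1$,
\begin{align*}
p_1&=u^{in}(0)\,e_1+O(\eps^2),& q_1&=G(x,k)\,e_1+O(\eps^2/|x|),\\
p_2&=\nabla u^{in}(0)\cdot y+O(\eps^3),& q_2&=-\nabla G(x,k)\cdot y+O(\eps^3/|x|).
\end{align*}

Step 3. Define
\[
g^0:=T_1(e_1,e_1)=2\gamma_1+\frac{2\delta\gamma_1^2}{E_1}=\frac{2\gamma_1k_b^2m}{E_1}.
\]
This has the stated form by \eqref{Ej}, and
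$T_1(p_1,q_1)=g^0u^{in}(0)G(x,k)+O(\eps^2N_1/|x|)$. Since $\Scal_1$ vanishes on odd
densities, $\Lcal^{-1}=(\Scal^0)^{-1}+O(\eps^2)$ on odd functions. Lemma~\ref{lem:cap} and
\eqref{Ej} then give $T_2(y_i,y_l)=-g^1_{il}+O(\eps^2N_2)$, whence
\[
T_2(p_2,q_2)=\nabla u^{in}(0)\cdot g^1\nabla G(x,k)+O(\eps^4N_2/|x|).
\]
Adding the two contributions proves the theorem.
\end{proof}

\begin{remark}
In \cite{AFLYZ} the remainder is written $O(\delta/|x|)$, and its dependence on the
distance to the resonances is not tracked. Our bound is of that size when
$|\omega-\omega_1|\gtrsim\delta^{1/2}$ and $|\omega-\omega_2|\gtrsim\delta^{3/2}$. Closer
to the resonances we assert only the bound in Theorem~\ref{thm:point}.

The two conditions hold in the window used in \cite{AFLYZ} for double negativity, which in
the present scaling is $\omega=v_b\sqrt{\delta c_2}+a\delta^{3/2}$ with $a<\hat\eta_1$
fixed. Indeed, $C_{12}<0$ by Hopf's lemma, so $c_1<c_2$. In this window, as $\delta\to0$,
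\[
g^0\to\frac{2c_1c_2}{c_2-c_1}>0,\qquad
\delta g^1_{11}\to\frac{v_bP^2}{4\sqrt{c_2}\,(\hat\eta_1-a)}>0 .
\]
These are the two signs from which the formal homogenization argument of \cite{AFLYZ}
derives a negative effective bulk modulus and a negative effective density.
\end{remark}

\end{document}
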